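# Square-root cancellation and Bufetov functionals on general domains for Heisenberg actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study ergodic integrals of isotropic $\mathbb R^d$-actions on the Heisenberg nilmanifold of dimension $2g+1$ over dilates $TU$ of a bounded set. The set $U$ may be any set of finite perimeter, and some fractal boundaries are allowed. For almost every action we show that the Bufetov functional of $TU$ is continuous and approximates the ergodic integral uniformly, with a power saving. We determine the maximal growth of the integrals by an exact integral test, with critical order $T^{d/2}(\log T)^{1/(2g+2)}$, and we obtain compactly supported limit laws. This extends results of Kim from rectangles to general domains and confirms an expectation of Cosentino and Flaminio. The main tool is a bound for the critical moment of a theta function by the $L^2$ norm of its cut-off, with a logarithmic loss.

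## 1. Introduction

### 1.1. Setting

Fix $1\le d\le g$ and write $e(t)=\exp(2\pi\mathrm it)$. Let $\omega((x,y),(x',y'))=x\cdot y'-y\cdot x'$ on $\mathbb R^{2g}$. The Heisenberg group is $\mathsf H=\mathbb R^{2g}\times\mathbb R$ with product $(v,t)(v',t')=(v+v',t+t'+\frac12\omega(v,v'))$. Put $\Gamma=\mathbb Z^{2g}\times\frac12\mathbb Z$, and give $M=\Gamma\backslash\mathsf H$ its invariant probability measure.

Let $G=\mathrm{Sp}_{2g}(\mathbb R)$ and $G_{\mathbb Z}=\mathrm{Sp}_{2g}(\mathbb Z)$. Let $\mu$ be the invariant probability measure on $\mathcal X=G_{\mathbb Z}\backslash G$. Embed $\mathbb R^d$ in $\mathbb R^{2g}$ as the first $d$ coordinates. Each $\alpha\in G$ defines an action $P^\alpha_xm=m\cdot(-\alpha x,0)$ of $\mathbb R^d$ on $M$. Up to inversion, these are the actions of [CF, K].

For a real, compactly supported $\chi\in L^2(\mathbb R^d)$ and $L\in\mathrm{GL}_d(\mathbb R)$, put
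$$I_\alpha(f,\chi)=\int\chi(x)\,f\circ P_x^\alpha\,dx,\qquad \chi_L=\chi\circ L^{-1}.$$
Scalars stand for scalar matrices, so $(1_U)_T=1_{TU}$. Splitting $\mathbb R^g=\mathbb R^d\times\mathbb R^{g-d}$, define the renormalization $r_L\in G$ by
$$r_L(x',x'',y',y'')=(Lx',x'',L^{-\top}y',y'').$$

As in [CF], $W_0^s$ is the Sobolev space of functions on $M$ with zero mean on the central fibres. Its norm is $\|f\|_{\alpha,s}=\|(1+\Delta_\alpha)^{s/2}f\|_2$, where $\Delta_\alpha$ is the non-negative Laplacian of the image under $\alpha$ of the standard frame. Functions on the base torus are treated in §8. Throughout, $\|F\|_\infty$ is the supremum norm of the continuous representative of $F$, and it is $+\infty$ if there is none.

### 1.2. Previous results

The case $d=g=1$ is well understood [FJK, FF, CM, FK]. In higher rank, the best results I know are the following.

* Cosentino and Flaminio [CF] proved, for cubes and almost every $\alpha$, the bound $O(T^{d/2}(\log T)^{d+1/(2g+2)+\varepsilon})$ when $s>d(d+11)/4+g+1/2$. They note that for general regions their method gives the power $T^{d-1}$. They suggest that estimates as strong as those for cubes should hold for regions with smooth boundary.
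* Kim [K, Theorems 1.3, 1.6, 1.7] introduced Bufetov functionals on rectangles. He stated an asymptotic formula and a limit theorem for $s>d(d+11)/4+g+1$, and raised the question of smooth or Lipschitz boundaries.
* Marklof and Welsh [MW1] bounded theta sums in $g$ variables by $O(T^{g/2}\psi(\log T))$ for almost every quadratic form, whenever $\psi$ is increasing and $\int^\infty\psi^{-2g-2}<\infty$. Their cut-offs are boxes or Schwartz functions. They leave lower bounds open for $g>1$. See [MW2] for generic linear terms.
* Gonçalves, Ferreira and Radziwiłł [GFR] proved square-root cancellation on rational polytopes for badly approximable multiples of positive integral diagonal forms.
* Griffin, Marklof and Osman [GMO] proved limit laws for theta sums with a random quadratic form and Riemann-integrable cut-offs. These are statements in distribution, not almost sure bounds.

### 1.3. The functional

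Let $\pi(x,y)\varphi(u)=e(y\cdot u+\frac12x\cdot y)\varphi(u+x)$ on $L^2(\mathbb R^g)$. For $n\in2\mathbb Z$, let $H_n\subset L^2(M)$ be the subspace with central character $e(nt)$. For $n>0$, call a linear isometry $J:L^2(\mathbb R^g)\to H_n$ an *$\alpha$-model* if
$$(J\varphi)(m\cdot(\alpha v,0))=J(\pi(\sqrt n\,v)\varphi)(m).$$
The space $H_n$ is the orthogonal sum of the images of $n^g$ such models $J_{n,b}$; see (5.1). For $f=\sum_{n>0,b}J_{n,b}\varphi_{n,b}\in W^s_0$ with $s>d/2$, define
$$B_\alpha(f,\chi)=\sum_{n,b}n^{-d/2}J_{n,b}(\chi_{\sqrt n}\otimes D\varphi_{n,b}),\qquad D\varphi=\int_{\mathbb R^d}\varphi(z,\cdot)\,dz.\tag{1.1}$$
By Schur's lemma, two systems of models differ by unitary matrices, so (1.1) does not depend on the choice. Negative $n$ are handled by complex conjugation, here and in all proofs.

The maps $f\mapsto D\varphi_{n,b}$ encode the invariant distributions of the action. We have
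$$\|B_\alpha(f,\chi)\|_2=v_\alpha(f)\|\chi\|_2,\qquad v_\alpha(f)^2=\sum_{n,b}|n|^{-d/2}\|D\varphi_{n,b}\|_2^2.$$
The set function $U\mapsto B_\alpha(f,1_U)$ is finitely additive, and $B_\alpha(f,1_U)\circ P_x^\alpha=B_\alpha(f,1_{U+x})$. We call it the *Bufetov functional*. So far it is defined only in $L^2(M)$. The problem is to control it at every point.

### 1.4. New results

In Theorems 1–3, $\chi\in H^\sigma(\mathbb R^d)$ is real, non-zero and compactly supported, and
$$0<\delta<\sigma-\frac{d+1}{2g+4},\qquad\delta\le1,\qquad s>g+\frac{1-d+\delta}{2}.\tag{1.2}$$

If $|U\triangle(U+z)|\ll|z|^\eta$ with $0<\eta\le1$, then $1_U\in H^\sigma$ for all $\sigma<\eta/2$. So (1.2) covers every bounded set of finite perimeter, with any $0<\delta<\frac{g+1-d}{2g+4}$. This includes all convex bodies and all bounded Lipschitz domains. It also covers sets whose boundary has upper Minkowski dimension less than $d-\frac{d+1}{g+2}$. Any $s>g+\frac12$ is admissible.

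**Theorem 1 (asymptotic formula).** *There is a measurable $\mathcal N:\mathcal X\to[0,\infty]$ with $\mu\{\mathcal N>\lambda\}\ll\lambda^{-2g-2}$ such that*
$$\|B_\alpha(f,\chi_{tL})\|_\infty+\|L^{-1}\|^{-\delta}\,\|I_\alpha(f,\chi_{tL})-B_\alpha(f,\chi_{tL})\|_\infty\le|\det L|^{1/2}\,\mathcal N(\alpha r_L)\,\|f\|_{\alpha,s}$$
*for all $\alpha\in G$, $L\in\mathrm{GL}_d(\mathbb R)$, $t\in[1,2]$ and $f\in W_0^s$. In particular, for almost every $\alpha$ and all $T\ge1$, the function $B_\alpha(f,\chi_T)$ is continuous and*
$$\|I_\alpha(f,\chi_T)-B_\alpha(f,\chi_T)\|_\infty\ll_\alpha T^{d/2-\delta}\log(2T)\,\|f\|_{\alpha,s}.\tag{1.3}$$

**Theorem 2 (exact growth).** *Let $\psi:[0,\infty)\to[1,\infty)$ be non-decreasing. For almost every $\alpha$ and all $f\in W_0^s$,*
$$\limsup_{T\to\infty}\frac{\|I_\alpha(f,\chi_T)\|_\infty}{T^{d/2}\psi(\log T)}=\begin{cases}0&\text{if }\int_0^\infty\psi^{-2g-2}<\infty,\\ \infty&\text{if }\int_0^\infty\psi^{-2g-2}=\infty\text{ and }v_\alpha(f)\ne0.\end{cases}$$

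For general domains this replaces the power $T^{d-1}$ by $T^{d/2}$. For cubes it removes the factor $(\log T)^d$ from [CF] and shows that the resulting bound is optimal.

**Theorem 3 (limit laws).** *Let $\alpha\in G$ and $f\in W_0^s$. Suppose that $\|L_j^{-1}\|\to0$ and $\alpha r_{L_j}\to\alpha_\infty$ in $\mathcal X$. Along a subsequence, the random variables $|\det L_j|^{-1/2}I_\alpha(f,\chi_{L_j})$ on $M$ converge in law to $B_{\alpha_\infty}(f_\infty,\chi)$ for some $f_\infty\in W_0^s$. The limit has mean zero and variance $v_\alpha(f)^2\|\chi\|_2^2$. It has compact support whenever $\alpha_\infty$ lies in the full measure set $\{\mathcal N<\infty\}$.*

For rectangles we find the true size of the error, up to logarithms.

**Theorem 4 (rectangles).** *Let $s>g+1-d/2$. For almost every $\alpha$, all $f\in W_0^s$ and all $Q=\prod_{i=1}^d[0,T_i]$ with $T_i\ge1$, the function $B_\alpha(f,1_Q)$ is continuous and*
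$$\|I_\alpha(f,1_Q)-B_\alpha(f,1_Q)\|_\infty\ll_\alpha\|f\|_{\alpha,s}\sum_{i=1}^d\prod_{j\ne i}T_j^{1/2}\log(2T_j).$$
*For every $\alpha$ there is a smooth $f\in W_0^s$, annihilated by all invariant distributions, with $\|I_\alpha(f,1_Q)\|_2\asymp(T_2\cdots T_d)^{1/2}$.*

The last assertion shows that the bounded error term stated in [K, Theorem 1.6] cannot hold for $d\ge2$. We use no result of [K].

**Theorem 5 (theta sums).** *Let $U\subset\mathbb R^g$ be a convex body with $0$ in its interior, and let $\psi$ be as in Theorem 2. For almost every $(A,X)\in\mathrm{GL}_g(\mathbb R)\times\mathrm{Sym}_g(\mathbb R)$,*
$$\limsup_{T\to\infty}\frac1{T^{g/2}\psi(\log T)}\ \sup_{y\in\mathbb R^g}\Big|\sum_{\ell\in\mathbb Z^g,\ A\ell\in TU}e(\tfrac12\ell\cdot X\ell+y\cdot\ell)\Big|$$
*is $0$ if $\int_0^\infty\psi^{-2g-2}<\infty$, and is $\infty$ otherwise.*

The exceptional null sets may depend on the domain. Theorem 5 concerns almost every linear image of $U$, not a prescribed one. I do not claim that the range of $\delta$ in (1.2) is optimal.

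### 1.5. Method

Cutting $TU$ into cubes and adding absolute values costs $T^{d-1}$. We instead estimate each dyadic boundary layer as a whole. For finite perimeter, the layer of relative width $2^{-j}$ has $L^2$ norm $O(2^{-j/2})$. Passing from an $L^p$ norm to a supremum over base points and dilations costs $2^{j(d+1)/p}$. So it suffices to have an $L^2\to L^p$ bound, on average over $\alpha$, for some $p>2d+2$.

We prove such a bound for $p=2g+4$, with a logarithmic loss. The proof counts solutions of the quadratic Parsell–Vinogradov system in arbitrary symmetric convex bodies. For cubes, the sharp count up to a factor $N^\varepsilon$ is due to Bourgain and Demeter [BD1] for $g=2$, and to Guo and Zhang [GZ] in general. See [BD2] for an arithmetic approach when $g=2$. Organizing the solutions by rational orthogonal matrices is suggested by the Siegel–Weil formula [W] and its finite analogue in [GNW]. Neither is used in the proofs.

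**Notation.** We put
$$k=g+2,\qquad p=2k=2g+4,\qquad q=2g+2.$$
Implied constants, and constants $c,C>0$, may depend on $g,\chi,\sigma,\delta,s$.

## 2. Theta functions and heights

### 2.1. The metaplectic representation

The facts in this subsection are standard [Fo]. There is a projective unitary representation $R$ of $G$ on $L^2(\mathbb R^g)$ with $R(\beta)\pi(v)R(\beta)^{-1}=\pi(\beta v)$. Its phases will not matter. For invertible $A$ and symmetric $X,Y$, put
$$\mathsf a(A)(x,y)=(A^{-1}x,A^\top y),\quad \mathsf n(X)(x,y)=(x,y-Xx),\quad \mathsf n^-(Y)(x,y)=(x+Yy,y).$$
Then $R(\mathsf a(A))\varphi=|\det A|^{1/2}\varphi\circ A$, and $R(\mathsf n(X))$ is multiplication by $e(\frac12u\cdot Xu)$. The operator $R(\mathsf n^-(Y))$ is a Fourier multiplier whose symbol is a quadratic phase. In particular
$$R(r_L)(\chi\otimes\varphi)=|\det L|^{-1/2}\chi_L\otimes\varphi.$$

Let $\mathcal H=-\sum\partial_i^2+4\pi^2|u|^2$ and $\|\varphi\|_{(s)}=\|\mathcal H^{s/2}\varphi\|_2$. For $\beta$ in a compact set, the operators $R(\beta)$ are uniformly bounded in each of these norms. Write $\|\varphi\|_\sharp=\|\varphi\|_{(s_0)}$, where $s_0$ is fixed and sufficiently large in terms of $g$.

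Let $\Phi_j(u)=2^{j/4}\exp(-\pi|u|^2)$ on $\mathbb R^j$, with $\Phi_0=1$, and put $\Phi=\Phi_{g-d}$. We have $\langle\pi(w)\Phi_g,\Phi_g\rangle=\exp(-\pi|w|^2/2)$, and the inversion formula
$$\int\langle\varphi,\pi(w)\varphi_1\rangle\,\pi(w)\varphi_2\,dw=\langle\varphi_2,\varphi_1\rangle\,\varphi.\tag{2.1}$$

### 2.2. Theta functions

For a Schwartz function $\varphi$, put
$$\theta(\varphi)=\sum_{\ell\in\mathbb Z^g}\varphi(\ell),\qquad\Theta_\beta\varphi(v)=\theta(R(\beta)\pi(v)\varphi),\qquad\Lambda_\beta=\beta^{-1}\mathbb Z^{2g}.$$
Let $\epsilon(a,b)=(-1)^{a\cdot b}$ on $\mathbb Z^{2g}$. Poisson summation applied to $\varphi(\cdot+a)\overline\varphi$ gives $|\theta(\varphi)|^2=\sum_{a,b}\epsilon(a,b)\langle\pi(a,b)\varphi,\varphi\rangle$. Hence
$$|\Theta_\beta\varphi(v)|^2=\sum_{w\in\Lambda_\beta}\epsilon(\beta w)\langle\pi(w)\varphi,\varphi\rangle\,e(\omega(w,v)).\tag{2.2}$$

We take norms of $\Theta_\beta\varphi$ on the torus $\mathbb R^{2g}/\Lambda_\beta$, which has volume one. For $\gamma\in G_{\mathbb Z}$, the function $(\epsilon\circ\gamma)/\epsilon$ is a character. Replacing $\beta$ by $\gamma\beta$ therefore only translates (2.2), so these norms are functions on $\mathcal X$. Also $\|\Theta_\beta\varphi\|_2=\|\varphi\|_2$, which defines $\Theta_\beta$ on all of $L^2$.

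Put $[\varphi]_\beta=\|\Theta_\beta\varphi\|_\infty$. The functions with $[\varphi]_\beta<\infty$ form a Banach space embedded in $L^2$. The operators $\pi(w)$ act on it isometrically and strongly continuously. Moreover
$$[R(\beta')\varphi]_\beta=[\varphi]_{\beta\beta'}.\tag{2.3}$$

If $\beta=\mathsf n(X)\mathsf a(A)$, there is a measure-preserving parametrization of the torus by $(x,y)\in[0,1)^{2g}$ in which
$$|\Theta_\beta\varphi|=|\det A|^{1/2}\Big|\sum_{\ell\in\mathbb Z^g}\varphi(A(\ell+x))\,e(\tfrac12\ell\cdot X\ell+y\cdot\ell)\Big|.\tag{2.4}$$

Define the height $h$ on $\mathcal X$ by
$$h(\beta)^2=\sum_{w\in\Lambda_\beta}\exp(-\pi|w|^2).$$
A ball of radius $1/2$ contains no more points of $\Lambda_\beta$ than the unit ball about $0$. Hence
$$\sum_{w\in\Lambda_\beta}(1+|w|)^{-2g-1}\ll h(\beta)^2.\tag{2.5}$$
It follows that each left-invariant derivative of $h^2$ is $O(h^2)$, so $\log h$ is uniformly continuous. By Mahler's criterion, $h$ is proper.

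**Lemma 2.1.** *For Schwartz $\varphi$ we have $[\varphi]_\beta\ll h(\beta)\|\varphi\|_\sharp$. For each non-zero $\varphi\in L^2$ there is $c_\varphi>0$ such that $[\varphi]_\beta\ge c_\varphi h(\beta)$ for all $\beta$.*

*Proof.* The upper bound follows from (2.2) and (2.5).

By (2.2) and Parseval, $\|\Theta_\beta\Phi_g\|_4^4=h(\beta)^2$. Since $\|\Theta_\beta\Phi_g\|_2=1$, this gives $[\Phi_g]_\beta\ge h(\beta)$. Choose a Schwartz function $\varphi_1$ with $\langle\varphi,\varphi_1\rangle=1$. By (2.1),
$$[\Phi_g]_\beta\le[\varphi]_\beta\int|\langle\Phi_g,\pi(w)\varphi_1\rangle|\,dw,$$
and the integral is finite. ∎

### 2.3. The cusp

Let $K=G\cap\mathrm O(2g)$. A Siegel set $\mathfrak S$ consists of the elements
$$\beta=\mathsf n(X)\mathsf a(A)\kappa,\qquad A=aV,\quad a=\mathrm{diag}(a_1,\dots,a_g),\quad\kappa\in K.$$
Here $V$ is lower triangular and unipotent, the entries of $X$ and $V$ are bounded by $C_0$, and $a_i/a_{i+1}\ge c_0$ for $1\le i\le g$, with $a_{g+1}=1$. For suitable $c_0<1<C_0$, the set $\mathfrak S$ covers $\mathcal X$ with bounded multiplicity. Haar measure is
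$$dX\,dV\,d\kappa\prod_i a_i^{-2(g+1-i)}\frac{da_i}{a_i}.$$
See [Bo] and [MW1, §§2–3].

On $\mathfrak S$ the matrices $aVa^{-1}$ and $a^{-1}Xa^{-1}$ are bounded. So $\mathsf a(a)^{-1}\beta$ stays in a compact set, and
$$h(\beta)\asymp(\det A)^{1/2},\qquad |A\ell|\gg a_g|\ell|.\tag{2.6}$$

Put $h_i=(a_i/a_{i+1})^{i/2}$ and $h'=h_1\cdots h_{g-1}$, so that $h\asymp h'h_g$. Under normalized Haar measure on $\mathfrak S$, the variables $h_1,\dots,h_g,\kappa$ are independent. The density of $h_i$ is proportional to $t^{-2(2g+1-i)-1}$ on a half-line. Thus $h_g$ has tail exponent $q$, while $h'$ has a finite moment of order $q+1$. Consequently
$$\mu\{h\ge\lambda\}\asymp\lambda^{-q}\qquad(\lambda\ge1).\tag{2.7}$$

### 2.4. Two results from homogeneous dynamics

We use the following facts from [KM, §3 and Theorem 1.7].

**Exponential mixing.** There are $c>0$ and $l_0\in\mathbb N$ such that, for $F_1,F_2\in C_c^\infty(\mathcal X)$ and $W\ge1$,
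$$\int F_1(\beta)F_2(\beta\,\mathsf a(1/W))\,d\mu=\int F_1\,d\mu\int F_2\,d\mu+O\big(W^{-c}\|F_1\|_{C^{l_0}}\|F_2\|_{C^{l_0}}\big).\tag{2.8}$$
The norms are taken with respect to left-invariant vector fields.

**Borel–Cantelli.** The function $\log h$ is uniformly continuous and satisfies (2.7), so it is distance-like in the sense of [KM]. Therefore, if $\lambda_l\ge1$ and $\sum\lambda_l^{-q}=\infty$, then for almost every $\alpha$,
$$h(\alpha r_{2^l})\ge\lambda_l\quad\text{for infinitely many }l.\tag{2.9}$$

## 3. The critical moment

For $\boldsymbol\ell,\boldsymbol\ell'\in(\mathbb Z^g)^k$, write $\boldsymbol\ell\sim\boldsymbol\ell'$ if
$$\sum_{i=1}^k\ell_i=\sum_{i=1}^k\ell_i',\qquad\sum_{i=1}^k\ell_i\ell_i^\top=\sum_{i=1}^k\ell_i'\ell_i'^\top.$$
Regard $\boldsymbol\ell$ as a $k\times g$ matrix with rows $\ell_i$ and columns $c_1,\dots,c_g\in\mathbb Z^k$. Put $\mathbf 1=(1,\dots,1)\in\mathbb Z^k$. Then $\boldsymbol\ell\sim\boldsymbol\ell'$ says that $(\mathbf 1,c_1,\dots,c_g)$ and $(\mathbf 1,c_1',\dots,c_g')$ have the same Gram matrix.

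Let $\mathcal O$ be the group of rational orthogonal $k\times k$ matrices that fix $\mathbf 1$. For $O\in\mathcal O$, put
$$\mathcal L_O=\mathbb Z^k\cap O^{-1}\mathbb Z^k,\qquad\nu(O)=[\mathbb Z^k:\mathcal L_O].$$

**Lemma 3.1.** *For $N\ge2$, we have $\sum_{O\in\mathcal O,\ \nu(O)\le N}\nu(O)^{-g}\ll\log N$.*

*Proof.* The average of $\det(1+SO)$ over diagonal sign matrices $S$ is $1$. Choose $S$ with $\det(1+SO)\ge1$. The Cayley transform $Z=(1-SO)(1+SO)^{-1}$ is rational and skew-symmetric. Its entries are bounded, by Cramer's rule. The pair $(S,Z)$ determines $O$.

The lattice $\{z\in\mathbb Z^k:Zz\in\mathbb Z^k\}$ contains $(1+SO)\mathcal L_O$. So its index $\nu$ in $\mathbb Z^k$ is at most $2^k\nu(O)$. This lattice also contains $z_0=\frac12(\mathbf 1+S\mathbf 1)$, because $Zz_0=\frac12(\mathbf 1-S\mathbf 1)$. The vector $z_0$ has entries $0$ or $1$, and it is non-zero because $1+SO$ is invertible.

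Thus $z\cdot Zz'\bmod1$ is an alternating $\mathbb Q/\mathbb Z$-valued form on $\mathbb Z^k/\mathbb Zz_0\cong\mathbb Z^{g+1}$, whose radical has index $\nu$. Given $S$ and this form, there are $O(1)$ possible $Z$. It therefore suffices to bound the sum of $\nu^{-g}$ over such forms with $\nu\le2^kN$.

Let $t=\lfloor(g+1)/2\rfloor$. By the normal form for alternating integer matrices, each form can be written as
$$\sum_{i=1}^t\frac{\xi_i\wedge\eta_i}{m_i},\qquad m_t\mid\dots\mid m_1,\qquad\nu=\prod_i m_i^2,$$
where each $(\xi_i,\eta_i):\mathbb Z^{g+1}\to(\mathbb Z/m_i)^2$ is surjective.

There are at most $m^{2g+2}$ surjections onto $(\mathbb Z/m)^2$. The group $\mathrm{SL}_2(\mathbb Z/m)$ has order $\gg m^3$, acts freely on them, and preserves $\xi\wedge\eta$. So there are $O(\prod m_i^{2g-1})$ forms with given $m_1,\dots,m_t$, and they contribute $O(\prod m_i^{-1})$ to the sum.

Write $m_i=n_in_{i+1}\cdots n_t$. Then $\prod m_i^{-1}=\prod n_i^{-i}$. The sum over $n_1\le2^kN$ is $O(\log N)$, and the other sums converge. ∎

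The next lemma handles degenerate and non-degenerate solutions together. Let $\mathcal Q(z,z')=|z|^2-|z'|^2$ on $\mathbb R^k\times\mathbb R^k$.

**Lemma 3.2.** *Let $\Pi$ be a rational subspace of dimension less than $k$ on which $\mathcal Q$ vanishes. There is $w\in\mathbb Z^{2k}\setminus\Pi$, at Euclidean distance $O(1)$ from $\Pi$, such that $\mathcal Q$ vanishes on $\Pi+\mathbb Rw$.*

*Proof.* Let $\Pi'\supset\Pi$ be the $\mathcal Q$-orthogonal complement of $\Pi$. It is the image of the Euclidean orthogonal complement under $(z,z')\mapsto(z,-z')$. A primitive sublattice of $\mathbb Z^{2k}$ and its Euclidean orthogonal lattice have equal covolumes. Hence
$$\mathcal L=(\Pi'\cap\mathbb Z^{2k})/(\Pi\cap\mathbb Z^{2k})$$
has covolume one for the quotient Euclidean norm on $\Pi'/\Pi$.

The bilinear form of $\mathcal Q$ descends to an integral form on $\mathcal L$, whose value at $(w,w')$ is at most $\|w\|\|w'\|$ in modulus. By Witt's theorem it has a non-zero isotropic vector in $\mathcal L$. We need one of bounded norm.

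If some non-zero $w\in\mathcal L$ has $\|w\|<1$, then the integer $\mathcal Q(w)$ is zero. Otherwise, Minkowski's second theorem gives a basis of $\mathcal L$ of bounded norm. In that basis $\mathcal Q$ is one of finitely many isotropic integral forms. So it has a non-zero isotropic vector with bounded coordinates. In either case, lift the vector to $\Pi'\cap\mathbb Z^{2k}$. ∎

**Proposition 3.3.** *Let $E\subset\mathbb R^k$ be a symmetric convex body containing the unit ball. The number of pairs $\boldsymbol\ell\sim\boldsymbol\ell'$ such that every column of $\boldsymbol\ell$ lies in $E$ is $O(|E|^g\log(2+|E|))$.*

*Proof.* The form $\mathcal Q$ vanishes on the span of the vectors $(\mathbf 1,\mathbf 1)$ and $(c_j,c_j')$. Choose a basis of this span from among these vectors. Extend it to $k$ independent vectors by applying Lemma 3.2 repeatedly.

At each step, subtract an integer combination of the earlier vectors. We can thus arrange that the new vector is within $O(1)$ of the parallelepiped that they span. By induction, the first components of all $k$ vectors lie in $CE$.

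The resulting subspace has dimension $k$ and meets $0\times\mathbb R^k$ trivially. It is therefore the graph of some $O\in\mathcal O$. We have $c_j\in\mathcal L_O\cap E$ and $c_j'=Oc_j$.

Moreover $\mathcal L_O$ has $k$ independent vectors in $CE$, so it has a fundamental domain inside $kCE$. Comparing volumes gives
$$\nu(O)\,\#(\mathcal L_O\cap E)\ll|E|.$$
The number of pairs is thus $\ll\sum_{\nu(O)\ll|E|}(|E|/\nu(O))^g$. Now apply Lemma 3.1. ∎

When $E$ is a ball of radius $N\ge2$, this gives $O(N^{g(g+2)}\log N)$ solutions. The uniformity in $E$ allows us to insert arbitrary weights.

**Lemma 3.4.** *Let $\Omega\subset\mathrm{GL}_g(\mathbb R)$ be compact. For a Borel function $w\ge0$ on $\mathbb R^g$, put $w^*(u)=\sup_{|z-u|<1}w(z)$. Uniformly in $x\in[0,1]^g$,*
$$\int_\Omega\sum_{\boldsymbol\ell\sim\boldsymbol\ell'}\prod_{i=1}^kw(A(\ell_i+x))\,w(A(\ell_i'+x))\,dA\ll_\Omega\|w^*\|_2^{2k-2}\int w^*(u)^2\log(2+|u|)\,du.$$

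*Proof.* Let $\rho(\boldsymbol\ell)=\#\{\boldsymbol\ell':\boldsymbol\ell'\sim\boldsymbol\ell\}$. By the inequality $2ab\le a^2+b^2$, the integrand is at most
$$\sum_{\boldsymbol\ell}\rho(\boldsymbol\ell)\prod_iw(A(\ell_i+x))^2.$$
Also $w(z)^2\ll\int_{|u-z|<1}w^*(u)^2\,du$. So the left side is
$$\ll\int_{(\mathbb R^g)^k}\mathcal K(\mathbf u)\prod_iw^*(u_i)^2\,d\mathbf u,$$
where
$$\mathcal K(\mathbf u)=\sum_{\boldsymbol\ell}\rho(\boldsymbol\ell)\,\big|\{A\in\Omega:|\ell_i-A^{-1}u_i|\le C\text{ for all }i\}\big|.$$

Regard $\mathbf u$ as a $k\times g$ matrix with singular values $\tau_1,\dots,\tau_g$. Let
$$E=\{z+\mathbf ua:\ z\in\mathbb R^k,\ a\in\mathbb R^g,\ |z|\le1,\ |a|\le1\}.$$
Then $|E|\asymp\prod(1+\tau_i)$.

Use the rows $a_1,\dots,a_g$ of $A^{-1}$ as variables. They are bounded on $\Omega$, and so is the Jacobian. The condition in $\mathcal K$ implies $c_j=\mathbf ua_j+O(1)$ for each column $c_j$ of $\boldsymbol\ell$. This forces $c_j\in CE$. It also confines each $a_j$ to a set of measure $\ll\prod(1+\tau_i)^{-1}\asymp|E|^{-1}$. By Proposition 3.3,
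$$\mathcal K(\mathbf u)\ll\log(2+|E|)\ll\sum_i\log(2+|u_i|).\qquad∎$$

**Proposition 3.5 (critical moment).** *Let $N\ge2$, and let $\varphi$ be a Schwartz function with $\|\varphi\|_2\le1$ and $\|\varphi\|_\sharp\le N$. Then*
$$\int_{h\le N}\|\Theta_\beta\varphi\|_p^p\,d\mu(\beta)\ll\log N.$$

*Proof.* Put $F(\beta)=\|\Theta_\beta\varphi\|_p^p$. By (2.2),
$$F(\beta)=\sum_{\substack{w_1,\dots,w_k\in\mathbb Z^{2g}\\ w_1+\dots+w_k=0}}\ \prod_{i=1}^k\epsilon(w_i)\langle\pi(\beta^{-1}w_i)\varphi,\varphi\rangle.$$
A left-invariant derivative in $\beta$ applies a linear vector field to the Schwartz function $w\mapsto\langle\pi(w)\varphi,\varphi\rangle$. By (2.5), the derivatives of $F$ of order at most $l_0$ are therefore $O((hN)^p)$.

Multiply $F$ by a fixed smooth cut-off function of $h/N$. This gives $F_2\in C_c^\infty(\mathcal X)$ with $1_{h\le N}F\le F_2\le F$ and $\|F_2\|_{C^{l_0}}\ll N^C$.

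Fix a smooth probability density on $G$ supported in
$$\{\mathsf n(X)\mathsf a(A)\mathsf n^-(Y):\ \|X\|,\|Y\|,\|A-1\|\le\tfrac12\},$$
and let $F_1$ be its periodization. Apply (2.8) with $W=N^{C'}$, where $C'\ge1$ is a large constant. Since $\mathsf n^-(Y)\mathsf a(1/W)=\mathsf a(1/W)\mathsf n^-(Y/W^2)$, we obtain
$$\int_{h\le N}F\,d\mu\ll1+\iiint\|\Theta_{\mathsf n(X)\mathsf a(A/W)}\varphi_Y\|_p^p\,dX\,dA\,dY.$$
Here $\varphi_Y=R(\mathsf n^-(Y/W^2))\varphi$ satisfies $\|\varphi_Y\|_2\le1$ and $\|\varphi_Y\|_\sharp\ll N$.

Insert (2.4), and enlarge the range of each entry of $X$ to $[-1,1]$. Expand the $2k$-th power. Integration in $X$ and $y$ leaves only the terms with $\boldsymbol\ell\sim\boldsymbol\ell'$. For fixed $x$ and $Y$, what remains is at most $CW^{-gk}$ times the left side of Lemma 3.4, with $w(z)=|\varphi_Y(z/W)|$.

Since $W\ge N$, the mean value theorem gives
$$w^*(Wu)\le|\varphi_Y(u)|+C(1+|u|)^{-g-1}.$$
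Hence $\|w^*\|_2^2\ll W^g$. Moreover $\log(2+W|u|)\ll\log N+|u|/N$ and $\int|u||\varphi_Y|^2\,du\ll N$. So
$$\int w^*(z)^2\log(2+|z|)\,dz\ll W^g\log N.$$
Lemma 3.4 now gives the result. ∎

## 4. A maximal inequality

Let $\chi=\sum_{j\ge0}\chi^j$ be a smooth Littlewood–Paley decomposition, with $\widehat{\chi^j}$ supported in $|\xi|\le2^{j+1}$. Since $\chi$ has compact support, both $\chi$ and $x_i\chi$ belong to $H^\sigma$. By Plancherel,
$$\|(1+|x|)\chi^j\|_2+2^{-j}\|(1+|x|)\nabla\chi^j\|_2\ll2^{-j\sigma}.\tag{4.1}$$
Each fixed Schwartz seminorm of $\chi^j$ is $O(2^{Cj})$. Put
$$\varphi_{j,t}=R(r_t)(\chi^j\otimes\Phi),\qquad\mathcal F_j(\beta)=2^{j\delta}\sup_{1\le t\le2}[\varphi_{j,t}]_\beta.$$
By (1.2), the number $\eta=p(\sigma-\delta)-(d+1)$ is positive.

**Lemma 4.1.** *For $H\ge1$,*
$$\int_{h\le H}\mathcal F_j^p\,d\mu\ll2^{-j\eta}H^2\log(2^{j+1}H).$$

*Proof.* Let $\mathcal S_t$ be the finite family consisting of the functions
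$$\varphi_{j,t},\qquad2^{-j}\partial_t\varphi_{j,t},\qquad u_i\varphi_{j,t}\ \ (i\le g),\qquad2^{-j}\partial_i\varphi_{j,t}\ \ (i\le d),\qquad\partial_i\varphi_{j,t}\ \ (i>d).$$
By (4.1), each member has $L^2$ norm $O(2^{-j\sigma})$. Its $\sharp$-norm is $O(2^{Cj})$.

Fix $v\in\mathbb R^{2g}$, and consider the function
$$(t,x,y)\mapsto\theta\big(R(\beta)\pi(v)\pi(x,0)\pi(0,y)\varphi_{j,t}\big).$$
Let $t$ range over a subinterval of $[1,2]$ of length $2^{-j}$, and let $(x,y)$ range over $[0,2^{-j}]^d\times[0,1]^{2g-d}$. Rescale this box to the unit cube. The function and its first derivatives are then
$$\ll\sum_{\varphi\in\mathcal S_t}|\Theta_\beta\varphi(v+(x,y))|.$$

Since $p>2g+1$, the Sobolev embedding $W^{1,p}\subset L^\infty$ holds on the cube. By (2.5), the $(x,y)$-box covers $\mathbb R^{2g}/\Lambda_\beta$ with multiplicity $O(h(\beta)^2)$. Hence
$$\mathcal F_j(\beta)^p\ll2^{j\delta p}\,2^{j(d+1)}\,h(\beta)^2\int_1^2\sum_{\varphi\in\mathcal S_t}\|\Theta_\beta\varphi\|_p^p\,dt.$$
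Apply Proposition 3.5 to $c2^{j\sigma}\varphi$, with $N=C2^{Cj}H$. ∎

The logarithm in Lemma 4.1 would spoil the exact integral test. We remove it using the shape of the cusp.

**Proposition 4.2.** *Uniformly in $j\ge0$ and $\lambda>0$, we have $\mu\{\mathcal F_j>\lambda\}\ll\lambda^{-q}$.*

*Proof.* We may assume $\lambda\ge1$. Choose $N=C2^{Cj}\ge2$ such that
$$2^{j\delta}|R(\kappa)\varphi_{j,t}(u)|\le N(1+|u|)^{-g-1}\qquad(\kappa\in K,\ 1\le t\le2).$$
Put $C_1=(1+g/2)(q+1)$.

*The range $\lambda\le N^{C_1}$.* By (2.7), Lemma 4.1 and the identity $p=q+2$,
$$\mu\{\mathcal F_j>\lambda\}\le\mu\{h>\lambda\}+\lambda^{-p}\int_{h\le\lambda}\mathcal F_j^p\,d\mu\ll\lambda^{-q}\big(1+(j+1)2^{-j\eta}\big)\ll\lambda^{-q}.$$

*The behaviour of $\mathcal F_j$ in the cusp.* We work on $\mathfrak S$. Put
$$\mathcal G(\kappa)=2^{j\delta}\sup_{t,u}|R(\kappa)\varphi_{j,t}(u)|\le N.$$
By (2.6), the points $A(\ell+x)$ in (2.4) are $ca_g$-separated. So at most one of them has norm less than $ca_g/2$. For the function $2^{j\delta}R(\kappa)\varphi_{j,t}$, the other points contribute $O(Na_g^{-g-1})$ to the sum. By varying $x$ we can place one of the points anywhere. Therefore
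$$\mathcal F_j(\beta)=(\det A)^{1/2}\big(\mathcal G(\kappa)+O(N/a_g)\big).\tag{4.2}$$

Consider the part of $\mathfrak S$ where $N\le a_g\le2N$ and $1\le a_i/a_{i+1}\le2$ for $i<g$. With $H_0=N^{g/2}$, this part has measure $\asymp H_0^{-q}$. On it we have $h\asymp H_0$, and (4.2) gives $\mathcal G(\kappa)\ll1+\mathcal F_j(\beta)/H_0$. Integrating over this part and using Lemma 4.1, we find
$$\int_K\mathcal G^p\,d\kappa\ll1+H_0^{q-p}\int_{h\le CH_0}\mathcal F_j^p\,d\mu\ll1+(j+1)2^{-j\eta}\ll1.\tag{4.3}$$

*The range $\lambda>N^{C_1}$.* Where $a_g\ge N$, (4.2) gives $\mathcal F_j\ll(\det A)^{1/2}(1+\mathcal G(\kappa))$. The variables $A$ and $\kappa$ are independent. By (2.6), (2.7) and (4.3), this part of $\{\mathcal F_j>\lambda\}$ has measure
$$\ll\lambda^{-q}\int_K(1+\mathcal G)^q\,d\kappa\ll\lambda^{-q}.$$

Where $a_g<N$, (4.2) gives $\mathcal F_j\ll Nh\ll N^{1+g/2}h'$. Since $h'$ has a finite moment of order $q+1$, this part has measure $\ll N^{C_1}\lambda^{-q-1}\le\lambda^{-q}$. ∎

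Recall that the weak space $L^{r,\infty}(\mu)$ is normable for $r>1$. So a weighted sum of functions that are bounded in $L^{r,\infty}$, with summable weights, lies in $L^{r,\infty}$.

**Corollary 4.3.** *There is $\mathcal M:\mathcal X\to[0,\infty]$ in $L^{q,\infty}(\mu)$ such that, for all $\beta$, $L$, $t\in[1,2]$ and $z\in\mathbb R^d$,*
$$[\chi_{tL}\otimes\Phi]_\beta\le|\det L|^{1/2}\mathcal M(\beta r_L),\tag{4.4}$$
$$[(\chi_{tL}(\cdot-z)-\chi_{tL})\otimes\Phi]_\beta\le|L^{-1}z|^\delta\,|\det L|^{1/2}\mathcal M(\beta r_L).\tag{4.5}$$

*Proof.* Proposition 4.2 used only that $\eta>0$, so it also holds with a slightly larger $\delta$. Hence the $L^{q,\infty}$ norms of the $\mathcal F_j$ decay geometrically, and $\mathcal M=C\sum_j\mathcal F_j$ lies in $L^{q,\infty}$.

By (2.3) it suffices to treat $L=1$. Then (4.4) is the triangle inequality.

For (4.5), write $(\chi^j)_t=(\chi^j)_t*\zeta_j$, where $\zeta_j(x)=2^{jd}\zeta(2^jx)$ and $\zeta$ is a fixed Schwartz function. Translations are isometries for $[\,\cdot\,]_\beta$. So taking the difference multiplies the bound for the $j$-th term by at most
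$$\|\zeta_j(\cdot-z)-\zeta_j\|_1\ll\min(1,2^j|z|)\le2^{j\delta}|z|^\delta.$$
Now sum over $j$. ∎

## 5. Passing to the nilmanifold

Let $n>0$ be even and let $\gamma\in G_{\mathbb Z}$. Write $(x,y)=\gamma v$ and $\Psi=R(\mathsf a(\sqrt n)\gamma\alpha)\varphi$. For $b\in\{0,\dots,n-1\}^g$, the Weil–Brezin maps are
$$J_{n,b}\varphi(\Gamma(v,t))=e(nt+\tfrac n2x\cdot y)\sum_{\ell\in\mathbb Z^g}\Psi(\ell+\tfrac bn+x)\,e(y\cdot(n\ell+b)).\tag{5.1}$$
Fourier expansion in $y$ shows that they are isometries, and that $H_n$ is the orthogonal sum of their images.

The right side of (5.1) equals $e(nt)\,\theta(\pi(b/n,0)\pi(x,ny)\Psi)$, and $(x,ny)=\sqrt n\,\mathsf a(\sqrt n)\gamma v$. So these maps are $\alpha$-models, and
$$\|J_{n,b}\varphi\|_\infty=[\varphi]_{\mathsf a(\sqrt n)\gamma\alpha}.\tag{5.2}$$
We are free to choose $\gamma$ separately for each $n$.

**Lemma 5.1.** *Let $0<\delta\le1$ and $s>g+(1-d+\delta)/2$. For each $\mathcal M\ge0$ in $L^{q,\infty}(\mu)$ there is $\mathcal N\in L^{q,\infty}(\mu)$ with the following property. Suppose that a real, compactly supported $\xi\in L^2(\mathbb R^d)$, a matrix $L$ and constants $c_1,c_2$ satisfy*
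$$[\xi\otimes\Phi]_\beta\le c_1\mathcal M(\beta r_L),\qquad[(\xi(\cdot-z)-\xi)\otimes\Phi]_\beta\le c_2(1+|z|)^\delta\mathcal M(\beta r_L)$$
*for all $\beta$ and $z$. Then, for all $\alpha$ and all $f\in W_0^s$,*
$$\|B_\alpha(f,\xi)\|_\infty\le c_1\mathcal N(\alpha r_L)\|f\|_{\alpha,s},$$
$$\|I_\alpha(f,\xi)-B_\alpha(f,\xi)\|_\infty\le c_2\mathcal N(\alpha r_L)\|f\|_{\alpha,s}.$$

*Proof.* **Step 1: one model.** For $z\in\mathbb R^d$ and $w\in\mathbb R^{2(g-d)}$, put $c(z,w)=\langle\varphi(z,\cdot),\pi(w)\Phi\rangle$. If $d=g$, there is no variable $w$ and $c=\varphi$. For $s_1\ge0$,
$$\iint(1+|z|+|w|)^{2s_1}|c(z,w)|^2\,dz\,dw\ll\|\varphi\|_{(s_1)}^2.$$
For even integers $s_1$ this follows from (2.1), since multiplying $c$ by a coordinate amounts to applying $u_i$ or $\partial_i$ to $\varphi$ and $\Phi$. The general case follows by interpolation. By Cauchy–Schwarz in dimension $2g-d$,
$$\iint(1+|z|)^\delta|c(z,w)|\,dz\,dw\ll\|\varphi\|_{(s_1)}\qquad\text{if }s_1>g-\tfrac d2+\delta.\tag{5.3}$$

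Let $J=J_{n,b}$. The definition of a model gives
$$I_\alpha(J\varphi,\xi)=n^{-d/2}J\int\xi_{\sqrt n}(\cdot-z)\otimes\varphi(z,\cdot)\,dz.$$
Expanding $\varphi(z,\cdot)$ by (2.1), this becomes
$$I_\alpha(J\varphi,\xi)=n^{-d/4}J\iint c(z,w)\,\pi(w)R(r_{\sqrt n})\big(\xi(\cdot-z/\sqrt n)\otimes\Phi\big)\,dz\,dw.\tag{5.4}$$
The same formulas without the shift by $z$ give $B_\alpha(J\varphi,\xi)$.

By (5.2) and (5.3), the norms $\|B_\alpha(J\varphi,\xi)\|_\infty$ and $\|I_\alpha(J\varphi,\xi)-B_\alpha(J\varphi,\xi)\|_\infty$ are therefore at most $c_1$ and $c_2$ times, respectively,
$$Cn^{-d/4}\|\varphi\|_{(s_1)}\,\mathcal M(\mathsf a(\sqrt n)\gamma\alpha r_Lr_{\sqrt n}).\tag{5.5}$$

**Step 2: the sum over $b$.** In each model, $1+\Delta_\alpha$ acts as $1+4\pi^2n^2+n\mathcal H$. Let $f_n=\sum_bJ_{n,b}\varphi_{n,b}$ be the component of $f$ in $H_n$. For $s_1\le s$, Cauchy–Schwarz gives
$$n^{-d/4}\sum_b\|\varphi_{n,b}\|_{(s_1)}\le n^{-d/4+g/2+s_1/2-s}\|f_n\|_{\alpha,s}.$$
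Take $s_1$ slightly larger than $g-d/2+\delta$. The hypotheses on $s$ and $\delta$ ensure that $s_1\le s$, and that the exponent is $-\frac12-\varepsilon$ for some $\varepsilon>0$.

This bound does not depend on $\gamma$. After summing over $b$, we may therefore replace the last factor of (5.5) by $\mathcal M_n(\alpha r_L)$, where
$$\mathcal M_n(\alpha)=\inf_{\gamma\in G_{\mathbb Z}}\mathcal M(\mathsf a(\sqrt n)\gamma\alpha r_{\sqrt n}).$$

**Step 3: the sum over $n$.** The matrix $\mathsf a(\sqrt n)$ is a scalar multiple of a rational matrix. So $G_n=G_{\mathbb Z}\cap\mathsf a(\sqrt n)^{-1}G_{\mathbb Z}\,\mathsf a(\sqrt n)$ has finite index in $G_{\mathbb Z}$.

The maps $\alpha\mapsto\alpha$ and $\alpha\mapsto\mathsf a(\sqrt n)\alpha$ from $G_n\backslash G$ to $\mathcal X$ are $G$-equivariant. Both therefore send the invariant probability measure to $\mu$. It follows that
$$\mu\{\mathcal M_n>\lambda\}\le\mu\{\mathcal M>\lambda\}.$$

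Since $q/2>1$, the function
$$\mathcal N=C\Big(\sum_nn^{-1-2\varepsilon}\mathcal M_n^2\Big)^{1/2}$$
lies in $L^{q,\infty}$. Cauchy–Schwarz in $n$ gives the stated bounds. It also gives uniform convergence of the sums when $\mathcal N(\alpha r_L)<\infty$. ∎

## 6. Proofs of Theorems 1–4

**Proof of Theorem 1.** Apply Lemma 5.1 to $\xi=\chi_{tL}$, using Corollary 4.3, and double $\mathcal N$. This gives the first assertion.

The measure $\mu$ is invariant under each $r_L$. By the easy half of the Borel–Cantelli lemma, $\mathcal N(\alpha r_{2^l})\ll_\alpha l+1$ for almost every $\alpha$ and all $l\ge0$. Writing $T=t2^l$ gives (1.3). ∎

**Proof of Theorem 2.** Put $\psi_l=\psi(l\log2)$. The integral $\int\psi^{-q}$ converges if and only if $\sum\psi_l^{-q}$ does.

Suppose that it converges. Then $\sum_l\mu\{\mathcal N>\varepsilon\psi_l\}<\infty$ for every $\varepsilon>0$. Hence $\mathcal N(\alpha r_{2^l})=o(\psi_l)$ for almost every $\alpha$, and Theorem 1 gives the result.

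Suppose that it diverges. Applying (2.9) to integer multiples of $\psi_l$ gives
$$\limsup_{l\to\infty}h(\alpha r_{2^l})/\psi_l=\infty\quad\text{for almost every }\alpha.\tag{6.1}$$
Use the models (5.1) with $\gamma=1$. If $v_\alpha(f)\ne0$, then $D\varphi_{n,b}\ne0$ for some $n$ and $b$.

Projection onto the image of $J_{n,b}$ does not increase the supremum norm. Indeed, it first averages over the centre against a character. It then selects the $y$-frequencies congruent to $b$ modulo $n$, which is an average of translates with unimodular coefficients.

By (1.1), (5.2) and Lemma 2.1,
$$\|B_\alpha(f,\chi_T)\|_\infty\ge n^{-d/2}T^{d/2}\,[\chi_{\sqrt n}\otimes D\varphi_{n,b}]_{\mathsf a(\sqrt n)\alpha r_T}\gg_{f,\alpha}T^{d/2}h(\mathsf a(\sqrt n)\alpha r_T).$$
Since $\Lambda_{\mathsf a(\sqrt n)\beta}\supset\sqrt n\,\Lambda_\beta$, (2.5) gives $h(\mathsf a(\sqrt n)\beta)\gg_nh(\beta)$. Now combine (6.1) with (1.3). ∎

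**Proof of Theorem 3.** By Step 1 of Lemma 5.1, the $(n,b)$-component of $|\det L|^{-1/2}(I_\alpha-B_\alpha)(f,\chi_L)$ has $L^2$ norm at most
$$n^{-d/4}\int\|\chi(\cdot-L^{-1}z/\sqrt n)-\chi\|_2\,\|\varphi_{n,b}(z,\cdot)\|_2\,dz.$$
This is $O(\|\varphi_{n,b}\|_{(s)})$, and it tends to zero as $\|L^{-1}\|\to0$. By dominated convergence we may replace $I_\alpha$ by $B_\alpha$.

Choose $\gamma_j\in G_{\mathbb Z}$ such that $\alpha_j=\gamma_j\alpha r_{L_j}\to\alpha_\infty$ in $G$. Each $\gamma_j$ acts on $M$ and preserves the measure. The maps
$$J^{(j)}_{n,b}\varphi=(J_{n,b}R(r_{L_j})\varphi)\circ\gamma_j^{-1}$$
form a complete orthogonal system of $\alpha_j$-models, and
$$|\det L_j|^{-1/2}B_\alpha(f,\chi_{L_j})\circ\gamma_j^{-1}=\sum_{n,b}n^{-d/2}J^{(j)}_{n,b}(\chi_{\sqrt n}\otimes D\varphi_{n,b}).\tag{6.2}$$

For each $n$, such a system is obtained from a fixed system of models for the identity of $G$ by composing with $R(\alpha_j)$ and applying a unitary matrix of size $n^g$. With suitable phases, $R(\alpha_j)\to R(\alpha_\infty)$ strongly. By compactness and a diagonal argument, along a subsequence all the $J^{(j)}_{n,b}$ converge strongly to a complete orthogonal system $J^{(\infty)}_{n,b}$ of $\alpha_\infty$-models.

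Put $f_\infty=\sum J^{(\infty)}_{n,b}\varphi_{n,b}$. Then $\|f_\infty\|_{\alpha_\infty,s}=\|f\|_{\alpha,s}$, and (6.2) converges in $L^2$ to $B_{\alpha_\infty}(f_\infty,\chi)$. This gives the convergence in law, the mean and the variance. By Theorem 1, the limit function is continuous if $\mathcal N(\alpha_\infty)<\infty$. ∎

**Proof of Theorem 4.** We use the dyadic partition of an interval from [CM, MW1]. Choose a smooth $\zeta_0$ that equals $1$ on $(-\infty,\frac13]$ and satisfies $\zeta_0(x)+\zeta_0(1-x)=1$. Put $\zeta(x)=\zeta_0(x)-\zeta_0(2x)$. Then $\zeta\in C_c^\infty$ and
$$1_{(0,1)}(x)=\sum_{l\ge0}\big(\zeta(2^lx)+\zeta(2^l(1-x))\big).$$
So $1_Q$ is a sum of translates of functions $\xi_L$. Here $\xi$ runs over $2^d$ fixed functions in $C_c^\infty(\mathbb R^d)$, and $L=\mathrm{diag}(L_i)$ with $L_i=2^{-l_i}T_i$ and $l_i\ge0$.

Put
$$\mathcal M(\beta)=\sup_Lh(\beta r_L)\prod_i(1+|\log L_i|)^{-1},$$
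where $L$ ranges over all positive diagonal matrices. Up to a constant, we may restrict the $L_i$ to powers of $2$. A union bound and (2.7) then give $\mathcal M\in L^{q,\infty}$.

By (2.3) and Lemma 2.1,
$$[\xi_L\otimes\Phi]_\beta\ll\mathcal M(\beta)\prod_iL_i^{1/2}(1+|\log L_i|).$$
Applying this also to the derivatives of $\xi$, we get the same bound for $\xi_L(\cdot-z)-\xi_L$ with the extra factor
$$\min(1,|L^{-1}z|)\le(1+|z|)\sum_i\min(1,L_i^{-1}).$$

The sum of $L_i^{1/2}(1+|\log L_i|)$ over $l_i\ge0$ is $O(T_i^{1/2}\log2T_i)$. With the factor $\min(1,L_i^{-1})$ it is $O(1)$. Lemma 5.1, with $\delta=1$ and the identity matrix, now gives the first assertion.

For the second, take $f=J(\partial_1\Phi_g)$, where $J$ is an $\alpha$-model with $n=2$. This is the derivative of a smooth function along the action, so every invariant distribution annihilates it.

In the model, $I_\alpha(f,1_Q)$ is a tensor product. The first factor is a difference of two Gaussians at distance $\sqrt2\,T_1$, and has norm $\asymp1$. For $2\le i\le d$, the $i$-th factor is the convolution of a Gaussian with $1_{[0,\sqrt2T_i]}$, and has norm $\asymp T_i^{1/2}$. The remaining factors are fixed Gaussians. ∎

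## 7. Proof of Theorem 5

Take $d=g$, $\chi=1_U$ and $0<\delta<1/(2g+4)$. Let $S_T(y)$ be the sum in the theorem. Fix a smooth $\varphi\ge0$ of integral one, supported in the unit ball. For $N\in\mathbb N$, put
$$\widetilde S_N(x,y)=\sum_\ell(\chi_N*\varphi)(A(\ell+x))\,e(\tfrac12\ell\cdot X\ell+y\cdot\ell).$$

**Step 1: the smoothed sum.** By Corollary 4.3, the Borel–Cantelli lemma, Lemma 2.1 and (6.1), almost every $\beta$ has the following two properties.

(a) The quantity $\limsup_N[\chi_N]_\beta/(N^{g/2}\psi(\log N))$ is $0$ or $\infty$ according as $\int\psi^{-q}$ converges or diverges.

(b) We have $\sup_{z\ne0}|z|^{-\delta}[\chi_N(\cdot-z)-\chi_N]_\beta=o(N^{g/2})$.

The variables $X,A,Y$ in $\beta=\mathsf n(X)\mathsf a(A)\mathsf n^-(Y)$ are coordinates on an open subset of $G$. So for almost every $(A,X)$ there is a $Y$ for which (a) and (b) hold.

Since $R(\mathsf n^-(Y))$ is a Fourier multiplier, we can write $\chi_N*\varphi=R(\mathsf n^-(Y))(\chi_N*\varphi')$, where $\varphi'$ is a Schwartz function of integral one. By (2.3), (2.4) and (b),
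$$\sup_{x,y}|\widetilde S_N(x,y)|=|\det A|^{-1/2}[\chi_N]_\beta+o(N^{g/2}).$$
For the same reasons, $\widetilde S_N(x,y)-\widetilde S_N(0,y)=o(N^{g/2})$ uniformly in $x\in[0,1]^g$ and $y$. Thus $\sup_y|\widetilde S_N(0,y)|$ satisfies the dichotomy in (a).

**Step 2: removing the smoothing.** It remains to prove that
$$\mathcal E_N=\sup_{N\le T\le N+1}\ \sup_y|S_T(y)-\widetilde S_N(0,y)|$$
is $o(N^{g/2})$ almost everywhere. Restrict $A$ to a compact set $\Omega$. By periodicity, restrict the entries of $X$ to $[-1,1]$.

The difference involves only the set $\mathcal Z$ of those $\ell$ for which $A\ell$ is within distance $C$ of $\partial(NU)$. For $\mathcal Z'\subset\mathcal Z$, let $\mathcal J(\mathcal Z')$ count the pairs $\boldsymbol\ell\sim\boldsymbol\ell'$ with all rows in $\mathcal Z'$. A neighbourhood of $\partial(NU)$ of bounded width has volume $O(N^{g-1})$. So Lemma 3.4 gives, for $N\ge2$,
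$$\int_\Omega\mathcal J(\mathcal Z)\,dA\ll N^{(g-1)k}\log N.$$

A trigonometric polynomial $F$ of degree $O(N)$ in $g$ variables satisfies Nikolskii's inequality $\|F\|_\infty^p\ll N^g\|F\|_p^p$. For coefficients $|c_\ell|\le1$, orthogonality therefore gives
$$\int\sup_y\Big|\sum_{\ell\in\mathcal Z'}c_\ell\,e(\tfrac12\ell\cdot X\ell+y\cdot\ell)\Big|^p\,dX\ll N^g\mathcal J(\mathcal Z').\tag{7.1}$$
This applies directly to $S_N-\widetilde S_N(0,\cdot)$.

For $S_T-S_N$ we use the Rademacher–Menshov argument. Order $\mathcal Z$ by the value of $\inf\{T:A\ell\in TU\}$. Then $S_T-S_N$ is a sum over an interval in this order, and that interval is a union of $O(\log N)$ dyadic blocks. There are $O(\log N)$ block lengths. Blocks of one length are disjoint, so their values of $\mathcal J$ add up to at most $\mathcal J(\mathcal Z)$.

By Hölder's inequality and (7.1),
$$\iint\mathcal E_N^p\,dX\,dA\ll N^{g+(g-1)k}(\log N)^{p+1}=N^{gp/2-2}(\log N)^{p+1}.$$
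Hence $\sum_N(N^{-g/2}\mathcal E_N)^p<\infty$ almost everywhere. ∎

## 8. Functions on the base torus

A smooth function of mean zero on $M$ is the sum of an element of $\bigcap_sW_0^s$ and a smooth function of mean zero on $\mathbb T^{2g}$. The second part is governed by the decay of $\widehat\chi$.

**Proposition 8.1.** *Let $\chi=1_U$, where $U$ is bounded and has finite perimeter. For almost every $\alpha$, every $f\in C^\infty(\mathbb T^{2g})$ of mean zero and every $\varepsilon>0$,*
$$\|I_\alpha(f,\chi_T)\|_\infty\ll_{\alpha,f,\varepsilon}T^{d/2+\varepsilon}\qquad(T\ge1).$$
*If $|\widehat\chi(\xi)|\ll|\xi|^{-(d+1)/2}$, as for a ball, the bound improves to $T^{(d-1)/2}$.*

*Proof.* For $\ell\in\mathbb Z^{2g}\setminus\{0\}$, let $\xi_\ell$ consist of the first $d$ coordinates of $\alpha^\top\ell$. Then
$$\|I_\alpha(f,\chi_T)\|_\infty\le T^d\sum_{\ell\ne0}|\widehat f(\ell)|\,|\widehat\chi(T\xi_\ell)|.$$

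Let $\alpha$ be Haar distributed in a large compact left-$K$-invariant set. The group $K$ is transitive on the unit sphere. So $\xi_\ell/|\ell|$ has a bounded, compactly supported density that does not depend on $\ell$.

Both $\chi$ and $x_i\chi$ lie in $H^{(1-\varepsilon)/2}$. With $N=2^l|\ell|$, the fundamental theorem of calculus in $t$ gives
$$\mathbb E\sup_{1\le t\le2}|\widehat\chi(t2^l\xi_\ell)|^2\ll N^{-d}\int_{|\xi|\le CN}(1+|\xi|)\big(|\widehat\chi|^2+|\nabla\widehat\chi|^2\big)\,d\xi\ll N^{-d+\varepsilon}.$$
Sum over $l$ and $\ell$ with the weights $2^{l(d-2\varepsilon)}|\ell|^{-2g-2}$. It follows that $|\widehat\chi(T\xi_\ell)|\ll_{\alpha,\varepsilon}T^{-d/2+\varepsilon}|\ell|^{g+1}$ for almost every $\alpha$. This proves the first bound.

The Borel–Cantelli lemma also gives $|\xi_\ell|\gg_\alpha|\ell|^{-2g-1}$ for almost every $\alpha$. This proves the second. ∎

Thus, for every bounded set of finite perimeter, the bound $O(T^{d/2+\varepsilon})$ holds for almost every $\alpha$ and all smooth functions of mean zero on $M$. For balls, the exact test of Theorem 2 holds for all such functions, with $v_\alpha$ evaluated on the component in $W_0^s$.
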